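\documentclass{jpsj3}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}

\title{Sign-free transformation and convergent message passing\\ for quantum annealing with nonstoquastic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
Fully connected antiferromagnetic XX interactions are the standard nonstoquastic catalyst in quantum annealing.
Existing classical treatments replace them by a self-consistent transverse field, and the resulting message-passing algorithm rests on the static approximation.
We replace both steps by constructions with proven error bounds.
For any collective transverse driver, we express the ground-state energy density through one sign-free function of the target Hamiltonian.
For antiferromagnetic drivers, we construct an explicit nonnegative matrix that determines the ground state and the low-lying levels up to an error exponentially small in the number of spins.
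It also reproduces the energy gap up to a constant factor.
The construction needs a nonvanishing effective transverse field. We verify this condition for broad classes of targets, including spin glasses, and show that it cannot be dropped.
Finally, we give a message-passing algorithm without the static approximation.
On bounded-degree graphs and above an explicit effective field, it converges and returns the ground-state energy density to any fixed accuracy in linear time.
}

\begin{document}
\maketitle

\section{Introduction}
Quantum annealing (QA) searches for the minimum of a cost function by encoding it in an Ising Hamiltonian and slowly removing a quantum driver \cite{Kadowaki1998}.
The usual driver is the transverse field.
The Hamiltonian is then stoquastic, meaning that its off-diagonal elements are nonpositive \cite{Bravyi2008}.
Its ground state has nonnegative amplitudes, and its path integral has no sign problem.

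The time needed for QA is governed by the smallest energy gap along the schedule, and first-order phase transitions typically make this gap exponentially small.
Seki and Nishimori found that fully connected antiferromagnetic XX interactions can turn such transitions into continuous ones \cite{Seki2012,Seki2015}.
Many-body transverse interactions act similarly \cite{Seoane2012}.
These drivers are nonstoquastic, and no change of the phases of the basis states cures them \cite{Hen2021,Karakashian2026}.
Whether their signs are useful has been examined mainly through solvable models and numerical comparisons \cite{Albash2019,Durkin2019,Crosson2020}.

Ohzeki replaced the collective driver by a self-consistent transverse field through a saddle-point argument \cite{Ohzeki2017}, and built a message-passing algorithm on this replacement \cite{Ohzeki2019}.
That algorithm works within the static approximation and was checked against replica-symmetric equations at the same level.
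It has neither an error bound nor a guarantee of convergence.
Dadgar and Baldwin recently extended the self-consistent field to real-time dynamics, by a formal argument for large systems at fixed annealing time \cite{Dadgar2026}.
Rigorous mean-field methods control energy densities under clustering or translation-invariance assumptions on the target \cite{Bogolyubov1984,DeRoeck2010}.
None of these reductions resolves the gap of a finite system with a general target.

In the present study, we prove three results.
Theorem 1 gives the ground-state energy density for every collective driver.
Theorem 2, our central result, is a sign-free representation of the low-lying spectrum at finite size.
It needs no assumption on replica symmetry or on the order of a transition, and its error is far below any inverse-polynomial gap.
Theorem 3 provides a message-passing algorithm with a proof of convergence and accuracy.

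We derive the transformation in the next section and the algorithm in the section after it.
We then verify the hypotheses for standard models and compare with a known solution.
The last section summarizes the results and their limits.

\section{Transformation of Nonstoquastic Hamiltonian}
We consider $N$ spins with the Hamiltonian
\begin{equation}
\hat H=f(\hat{\boldsymbol\sigma}^z)-Ng(\hat x),\qquad \hat x=\frac1N\sum_{i=1}^N\hat\sigma_i^x,
\end{equation}
whose levels are $E_0\le E_1\le\cdots$.
The XX driver is $g(y)=\Gamma y-\gamma y^2/2$ with $\Gamma,\gamma>0$.
We assume only that one spin flip changes $f$ by at most $L$, where $1\le L\le N$.
We write $u=f/N$ and $\ell=L/N$.
Matrix elements and supports refer to the $\sigma^z$ basis.

For a set $\Omega$ of configurations, let $\hat x_\Omega$ be the corresponding submatrix of $\hat x$.
For $e\ge\min u$ and $0\le m\le1$, define
\begin{equation}
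\Omega(e)=\{\boldsymbol\sigma:u(\boldsymbol\sigma)\le e\},\qquad
\rho(e)=\|\hat x_{\Omega(e)}\|,\qquad
\bar g(m)=\max_{|y|\le m}g(y).
\end{equation}
Thus $\rho(e)\in[0,1]$ is the Perron--Frobenius eigenvalue of a nonnegative matrix, and it is nondecreasing in $e$.
Such eigenvalues of subsets of the hypercube are familiar in coding theory \cite{Friedman2005}.

\subsection{Ground-state energy for a general driver}
We begin with three tools.

(a) \emph{Energy windows.}
This is a version of IMS localization \cite{Cycon1987}.
Let $\hat B$ be Hermitian, with $B_{\boldsymbol\sigma\boldsymbol\sigma'}=0$ whenever $|u(\boldsymbol\sigma)-u(\boldsymbol\sigma')|>w_0$.
For a polynomial of degree $n$ in $\hat x$ we may take $w_0=n\ell$.
Cut the $u$ axis into windows of length $w\ge w_0$ with a uniformly random offset, and delete the elements between different windows.
On average, $B_{\boldsymbol\sigma\boldsymbol\sigma'}$ is multiplied by $1-|u(\boldsymbol\sigma)-u(\boldsymbol\sigma')|/w$.

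The Fourier coefficients of $|t|$ on $[-w_0,w_0]$ have absolute sum $w_0$.
Multiplying the elements by $e^{i\omega(u(\boldsymbol\sigma)-u(\boldsymbol\sigma'))}$ is a unitary conjugation.
The average therefore differs from $\hat B$ by at most $\|\hat B\|w_0/w$ in norm.
Consequently, suppose that $\langle u+\hat B\rangle\ge c$ for every unit vector supported in a set $F$ and in one window.
Then every unit vector supported in $F$ satisfies
\begin{equation}
\langle u+\hat B\rangle\ge c-\|\hat B\|w_0/w. \label{window}
\end{equation}

(b) \emph{A state with sharp magnetization.}
Fix $e$ and an integer $n\ge1$, and put $\rho_j=\rho(e+j\ell)$.
Since $\rho_n^2-\rho_0^2\le1$, some $j<n$ has $\rho_{j+1}^2-\rho_j^2\le1/n$.
Let $\phi\ge0$ be a normalized Perron vector for $\Omega(e+j\ell)$.
The vector $\hat x\phi$ is supported in $\Omega(e+(j+1)\ell)$, so $\|\hat x\phi\|\le\rho_{j+1}$.
Hence $\phi$ is supported in $\Omega(e+n\ell)$, and $\hat x$ has mean at least $\rho(e)$ and variance at most $1/n$.

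(c) \emph{Lowering the magnetization.}
Let $\hat x$ have mean $m'$ and variance $v$ in a state $\phi$, and let $|m|\le m'$.
Draw independent signs $\xi_i$ with mean $t=m/m'$ (take $t=0$ if $m'=0$), and apply $\hat\sigma_i^z$ wherever $\xi_i=-1$.
The resulting mixed state has the same distribution of $\boldsymbol\sigma$, and
\begin{equation}
\langle(\hat x-m)^2\rangle={\mathbb E}\Big\|\Big(\frac1N\sum_i\xi_i\hat\sigma_i^x-m\Big)\phi\Big\|^2
=t^2v+\frac{1-t^2}{N}\le v+\frac1N. \label{lower}
\end{equation}

Now let $g$ have Lipschitz constant $\Lambda$ on $[-1,1]$, shift it so that $g(0)=0$, and set
\begin{equation}
{\cal E}=\min_{e}\,[\,e-\bar g(\rho(e))\,]. \label{calE}
\end{equation}
Apply (b) at the minimizing $e$, and then (c) with the $m$ that attains $\bar g(\rho(e))$.
This trial state gives
\begin{equation}
E_0/N\le{\cal E}+n\ell+\Lambda\sqrt{1/n+1/N},
\end{equation}
and we choose $n=\lceil\ell^{-2/3}\rceil$.

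For the opposite bound, Jackson's theorem supplies a polynomial $g_n$ of degree $n$ with $|g-g_n|\le C\Lambda/n$ on $[-1,1]$.
On a vector supported in $e\le u\le e+w$, the operator $g_n(\hat x)$ acts as $g_n(\hat x_{\Omega(e')})$ with $e'=e+w+n\ell$.
For such a vector,
\begin{equation}
\langle u-g_n(\hat x)\rangle\ge e-\bar g(\rho(e'))-C\Lambda/n\ge{\cal E}-w-n\ell-C\Lambda/n.
\end{equation}
We use Eq.~(\ref{window}) with $n=\lceil\ell^{-1/3}\rceil$ and $w=2\ell^{1/3}$.
Together, the two bounds prove the following.

\begin{theorem}
For every target and every driver with Lipschitz constant $\Lambda$,
\begin{equation}
|E_0/N-{\cal E}|\le C(1+\Lambda)(L/N)^{1/3},
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

All collective drivers, stoquastic or not, therefore select their ground-state energy from the same curve $\rho(e)$.

\subsection{Nonnegative kernel for antiferromagnetic drivers}
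To resolve individual levels, we specialize to
\begin{equation}
g(y)=\Gamma y-\sum_{k=2}^q\gamma_ky^k,\qquad \Gamma>0,\quad\gamma_k\ge0,\qquad K=\Gamma+\sum_k\gamma_k. \label{class}
\end{equation}
Let $r>0$ satisfy $g'(r)\ge0$ and $g(r)\ge\bar g(1)$.
For the XX driver we take $r=\Gamma/\gamma$.
Put $\varepsilon_0=E_0/N$ and $b_0=\varepsilon_0+g(r)$.
We assume that, for some $0<\kappa\le K$,
\begin{equation}
\bar g(\rho(b_0+\kappa))\le g(r)-\kappa. \label{cond}
\end{equation}
For the XX driver, this excludes states of nearly minimal energy with $\hat x\simeq r$, where the effective transverse field $g'$ vanishes.
Section 4.1 gives criteria for Eq.~(\ref{cond}) that do not involve $E_0$.

Our errors are expressed through
\begin{equation}
\eta=\frac{8K}{\kappa}\exp\left(-\frac{\kappa^2N}{256\,qKL}\right),\qquad \delta=3N(L+2K)\eta. \label{delta}
\end{equation}
We take $N$ so large that
\begin{equation}
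q\ell\le\frac{\kappa^2}{32K},\qquad\delta\le\frac{\kappa N}{16}. \label{large}
\end{equation}
These inequalities imply $q\ell\le\kappa/32$ and $\eta\le1/2$.

Choose any $b\in[b_0-\kappa/8,\,b_0-\kappa/16]$; Theorem 1 locates such a value for large $N/L$.
Set $\Omega=\Omega(b)$, which is nonempty by Eq.~(\ref{forbid}) below.
On vectors supported in $\Omega$, and for $E\ge N(b-g(r))$, define
\begin{equation}
\hat G=[g(r)-g(\hat x_\Omega)]^{-1},\qquad
\hat W=g(r)+\frac{E-f}{N},\qquad
\hat T(E)=\hat W^{1/2}\hat G\hat W^{1/2}. \label{kernel}
\end{equation}
The matrix $\hat W$ is diagonal and nonnegative.
By Eq.~(\ref{cond}), $\|\hat x_\Omega\|<r$, and the spectrum of $\hat G$ lies in
\begin{equation}
I=\left[\frac1{g(r)+K},\,\frac1\kappa\right].
\end{equation}
The operator $\hat T$ is a Birman--Schwinger kernel \cite{Reed1978}.

\emph{Positivity.}
We factorize
\begin{equation}
g(r)-g(y)=(r-y)\,[g'(r)+a(r)-a(y)],\qquad a(y)=\sum_k\gamma_k\sum_{j=1}^{k-1}r^{k-1-j}y^j.
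\end{equation}
The polynomial $a$ has nonnegative coefficients and no constant term.
For $|y|<r$, the reciprocal of each factor is therefore a convergent geometric series with nonnegative Taylor coefficients.
It follows that $\hat G=\sum_nc_n\hat x_\Omega^n$ with $c_n\ge0$, so every element of $\hat T(E)$ is nonnegative.
Factorization is also the classical route to positivity for the biharmonic equation \cite{Gazzola2010}.

For the XX driver the result is
\begin{equation}
\hat G=\frac2\gamma(r-\hat x_\Omega)^{-2}=\frac2\gamma\int_0^\infty dt\;t\,e^{-rt}\,e^{t\hat x_\Omega}. \label{pulse}
\end{equation}
The antiferromagnetic interaction has become a real transverse-field pulse whose strength follows a gamma distribution.
This is a finite-size counterpart, with a positive weight, of the fluctuating field of Refs.~\citen{Ohzeki2017,Ohzeki2019}.

\emph{Spectrum of the kernel.}
Write $\hat h=\hat H/N$ and $\hat h_\Omega=u-g(\hat x_\Omega)$, and denote the levels of $N\hat h_\Omega$ by $E_0'\le E_1'\le\cdots$.
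Since $\hat h_\Omega-E/N=\hat G^{-1}-\hat W$, we have
\begin{equation}
\hat G^{1/2}(\hat h_\Omega-E/N)\hat G^{1/2}=1-\hat G^{1/2}\hat W\hat G^{1/2}.
\end{equation}
The right-hand side has the same eigenvalues as $1-\hat T(E)$.
Ostrowski's theorem \cite{Horn2013} states that such a congruence multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $\hat G$.
If $t_0\ge t_1\ge\cdots$ are the eigenvalues of $\hat T(E)$, then
\begin{equation}
N[1-t_k(E)]=z_k(E)\,(E_k'-E),\qquad z_k(E)\in I. \label{levels}
\end{equation}
It remains to compare $E_k'$ with $E_k$.

\emph{Forbidden region.}
Let $F=\{u\ge b_0-\kappa/4\}$, and let $\hat A$ be either $\hat h$ or $\hat h_\Omega$.
We claim that
\begin{equation}
\langle\hat A\rangle\ge\varepsilon_0+\kappa/2\quad\mbox{for unit vectors supported in }F. \label{forbid}
\end{equation}
For $\hat h_\Omega$, this follows from $g(\hat x_\Omega)\le g(r)-\kappa$.
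For $\hat h$, first take a vector supported in $F$ and in a window $[e,e+w]$ with $w=\kappa/8$.
\begin{itemize}
\item If $e+w+q\ell\le b_0+\kappa$, we may replace $\hat x$ by $\hat x_{\Omega(b_0+\kappa)}$. Equation (\ref{cond}) then gives $\langle g(\hat x)\rangle\le g(r)-\kappa$.
\item Otherwise $u\ge b_0+3\kappa/4$ on the support, while $g(\hat x)\le g(r)$.
\end{itemize}
In both cases $\langle\hat h\rangle\ge\varepsilon_0+3\kappa/4$.
The loss in Eq.~(\ref{window}) is at most $8Kq\ell/\kappa\le\kappa/4$, which proves the claim.

\emph{Exponential decay.}
We use the weight method of Combes and Thomas \cite{Combes1973}.
Let $\Pi$ be the spectral projector of $\hat A$ onto eigenvalues at most $\varepsilon_0+\kappa/4$.
Let $P_F$ project onto $F$, and put
\begin{equation}
\hat A_F=P_F\hat AP_F,\qquad Y=P_F\Pi,\qquad V=P_F\hat A(1-P_F)\Pi.
\end{equation}
Then $\|V\|\le K$, and the range of $V$ is supported in $u\le b_0-\kappa/4+q\ell$.
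Because $\Pi$ commutes with $\hat A$, we have $\hat A_FY-Y\hat A=-V$.
The spectral separation in Eq.~(\ref{forbid}) yields
\begin{equation}
Y=-\int_0^\infty dt\;e^{-t\hat A_F}\,V\,e^{t\hat A}\Pi. \label{sylv}
\end{equation}

Set $\theta=\kappa/(16qK\ell)$.
Conjugation by $e^{\theta u}$ changes each element of $\hat x^k$ or $\hat x_\Omega^k$, for $k\le q$, by at most $e^{q\theta\ell}-1$ times that element.
These matrices are nonnegative and have norm at most one.
Thus
\begin{equation}
\|e^{\theta u}\hat A_Fe^{-\theta u}-\hat A_F\|\le K(e^{q\theta\ell}-1)\le\kappa/8,
\end{equation}
and $\|e^{\theta u}e^{-t\hat A_F}e^{-\theta u}\|\le e^{-t(\varepsilon_0+3\kappa/8)}$ on $F$.
Equation (\ref{sylv}) now gives
\begin{equation}
\|e^{\theta u}Y\|\le(8K/\kappa)\,e^{\theta(b_0-\kappa/4+q\ell)}.
\end{equation}
Let $P_{\rm out}$ project onto $\{u>b-q\ell\}$, which is a subset of $F$.
Since $b-q\ell$ exceeds $b_0-\kappa/4+q\ell$ by at least $\kappa/16$, we obtain
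\begin{equation}
\|P_{\rm out}\Pi\|\le(8K/\kappa)e^{-\theta\kappa/16}=\eta. \label{leak}
\end{equation}

\emph{Comparison of the levels.}
The operators $\hat h$ and $\hat h_\Omega$ act identically on the range of $1-P_{\rm out}$.
Let $\hat A$ be one of them and $\hat A'$ the other, and suppose that the $k$th eigenvalue $\lambda_k$ of $\hat A$ is at most $\varepsilon_0+\kappa/4$.
Take a unit vector $v$ in the span of the lowest $k+1$ eigenvectors of $\hat A$, and set $v'=(1-P_{\rm out})v$.
We have $\|v'\|^2\ge1-\eta^2$ and $\|\hat A-\lambda_k\|\le L+2K$, so
\begin{equation}
\langle v',(\hat A'-\lambda_k)v'\rangle=\langle v',(\hat A-\lambda_k)v'\rangle\le2\eta(L+2K).
\end{equation}
By the min--max principle, the $k$th eigenvalue of $\hat A'$ is at most $\lambda_k+\delta/N$.
Applying this first to $\hat h$ and then to $\hat h_\Omega$ gives $|E_k'-E_k|\le\delta$ whenever $E_k\le E_0+\kappa N/8$.

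In particular, $E_0'\ge N(b-g(r))$, so we may set $E=E_0'$ in Eq.~(\ref{kernel}).
Then $t_0=1$, and $\hat T$ has a nonnegative eigenvector $y$ with this eigenvalue.
The vector $\psi=\hat G\hat W^{1/2}y$ is nonnegative and satisfies $\hat W^{1/2}\psi=y$ and $\hat G^{-1}\psi=\hat W\psi$.
It is therefore a ground state of $\hat h_\Omega$.
After normalization, Eq.~(\ref{leak}) gives $\langle\psi,\hat H\psi\rangle\le E_0'+2KN\eta^2\le E_0+2\delta$.
We have proved the following.

\begin{theorem}
Let the driver have the form (\ref{class}), and assume Eqs.~(\ref{cond}) and (\ref{large}).
\begin{enumerate}
\item[(i)] All elements of $\hat T(E)$ are nonnegative.
\item[(ii)] For every level $E_k\le E_0+\kappa N/8$, Eq.~(\ref{levels}) holds with $|E_k'-E_k|\le\delta$.
\item[(iii)] At $E=E_0'$, the Perron vector $y$ of $\hat T$ yields a nonnegative state $\psi\propto\hat G\hat W^{1/2}y$ whose energy is at most $E_0+2\delta$.
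\end{enumerate}
For fixed $g$, $\kappa$, and $L$, the error $\delta$ is exponentially small in $N$.
\end{theorem}

Suppose that the gap $\Delta=E_1-E_0$ satisfies $0<\Delta\le\kappa N/8$.
The squared overlap of $\psi$ with the true ground state is then at least $1-2\delta/\Delta$.
The Hamiltonian $N[1-\hat T(E_0')]$ is stoquastic, its ground state is proportional to $\hat W^{1/2}\psi$, and its gap $\Delta_+$ satisfies
\begin{equation}
\frac{\Delta-2\delta}{g(r)+K}\le\Delta_+\le\frac{\Delta+2\delta}{\kappa}.
\end{equation}
Wherever Eq.~(\ref{cond}) holds, an inverse-polynomial gap of the nonstoquastic Hamiltonian is thus shared by an explicit stoquastic one.
This does not conflict with Refs.~\citen{Hen2021,Karakashian2026}, because $\hat T$ is not obtained by a change of basis.

The kernel is also suited to classical sampling.
Its series converges geometrically, and ${\rm Tr}\,\hat T^n$ is a sum over closed single-flip walks with nonnegative weights.
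Since $t_0\le({\rm Tr}\,\hat T^n)^{1/n}\le2^{N/n}t_0$, walks of polynomial length determine $E_0$ to inverse-polynomial accuracy by bisection in $E$.
We make no claim about the mixing time of such a simulation.

\section{Message-passing algorithm}
We now take a target on a factor graph,
\begin{equation}
f(\boldsymbol\sigma)=-\sum_\mu J_\mu\prod_{l\in\partial\mu}\sigma_l-\sum_ih_i\sigma_i. \label{target}
\end{equation}
Each factor contains at most $p$ spins, each spin belongs to at most $d$ factors, and $|J_\mu|,|h_i|\le J$.
The signs are arbitrary.
Define
\begin{equation}
{\cal J}=\max_i\sum_{\mu\in\partial i}(|\partial\mu|-1)|J_\mu|,
\end{equation}
and fix $s_0>0$ and $\alpha$ with $s_0{\cal J}<\alpha<1$.

The algorithm traces the curve $\rho(e)$ by means of the auxiliary Hamiltonian $\hat H_s=sf-N\hat x$, for $0\le s\le s_0$.
Let $\psi_s$ be its unique ground state, and let $e(s)$ and $m(s)$ be the expectations of $u$ and $\hat x$ in it.
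The Hellmann--Feynman theorem gives
\begin{equation}
m(s)=1+se(s)-\int_0^se(s')\,ds', \label{HF}
\end{equation}
so only diagonal observables are needed.

Our messages are functions of the whole worldline $\boldsymbol\sigma_i=(\sigma_{i,1},\dots,\sigma_{i,M})$, as in the quantum cavity method \cite{Laumann2008,Krzakala2008}.
With $\tau=\beta/M$, $e^{-2J^*}=\tanh\tau$, and periodic imaginary time, the path measure of $\hat H_s$ is the product of the weights
\begin{equation}
\omega_i=\exp\sum_{k=1}^M\left(\tau sh_i\sigma_{i,k}+J^*\sigma_{i,k}\sigma_{i,k+1}\right),\qquad
\omega_\mu=\exp\Big(\tau sJ_\mu\sum_{k=1}^M\prod_{l\in\partial\mu}\sigma_{l,k}\Big).
\end{equation}
Starting from uniform $M_{\mu\to i}$, we perform $R$ rounds of
\begin{eqnarray}
M_{i\to\mu}(\boldsymbol\sigma_i)&\propto&\omega_i\prod_{\nu\in\partial i\setminus\mu}M_{\nu\to i}(\boldsymbol\sigma_i),\\
M_{\mu\to i}(\boldsymbol\sigma_i)&\propto&\sum_{\{\boldsymbol\sigma_l\}_{l\in\partial\mu\setminus i}}\omega_\mu\prod_{l\in\partial\mu\setminus i}M_{l\to\mu}(\boldsymbol\sigma_l).
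\end{eqnarray}
We then form the belief and the local energy,
\begin{equation}
Q_i\propto\omega_i\prod_{\mu\in\partial i}\Big(\omega_\mu\prod_{l\in\partial\mu\setminus i}M_{l\to\mu}\Big),\qquad
f_i=-h_i\sigma_i-\sum_{\mu\in\partial i}\frac{J_\mu}{|\partial\mu|}\prod_{l\in\partial\mu}\sigma_l,
\end{equation}
where $f_i$ is evaluated on one time slice and $f=\sum_if_i$.

The belief $Q_i$ is the exact marginal on the computation tree of depth $R$ \cite{Mezard2009}.
Two spins are at distance one if they share a factor.
The neighborhood of $i$ consists of all factors containing a spin at distance less than $R$ from $i$, together with their spins.
If it has no loop, it coincides with the computation tree.
If it has a loop, we replace $Q_i$ by the marginal of the path measure of that neighborhood, whose direct evaluation has a cost independent of $N$.

Put $e_{\rm BP}(s)=N^{-1}\sum_i\langle f_i\rangle_{Q_i}$.
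Obtain $m_{\rm BP}(s)$ from Eq.~(\ref{HF}) and truncate it to $[0,1]$.
The output is
\begin{equation}
{\cal E}_{\rm BP}=\min_{0\le s\le s_0}\,[\,e_{\rm BP}(s)-\bar g(m_{\rm BP}(s))\,].
\end{equation}
The driver enters only in this last step, so one run serves all drivers.

\emph{Convergence.}
We apply Dobrushin's coupling argument \cite{Dobrushin1968} to whole worldlines; see Ref.~\citen{Crosson2020b} for worldline updates at high temperature.
Conditioned on the other worldlines, $\boldsymbol\sigma_j$ is a ferromagnetic ring in fields $\tau B_k$, where
\begin{equation}
B_k=s\Big(h_j+\sum_{\mu\in\partial j}J_\mu\prod_{l\in\partial\mu\setminus j}\sigma_{l,k}\Big).
\end{equation}
Ding, Song, and Sun proved that, in a finite Ising ferromagnet with arbitrary fields, the covariance of two spins is at most their zero-field correlation (Corollary 1.3 of Ref.~\citen{Ding2023}).
For our ring that correlation is $C_{kk'}=\cosh(\beta-2\tau|k-k'|)/\cosh\beta$, and
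\begin{equation}
\tau\sum_{k'}C_{kk'}=\tau\coth\tau\,\tanh\beta.
\end{equation}
We take $\tau$ so small that $s_0{\cal J}\tau\coth\tau\le\alpha$.

The laws for two field sequences $B$ and $B'$ can both be coupled monotonically to the law for $\min(B,B')$ \cite{Holley1974}.
Joining these two couplings gives
\begin{equation}
{\rm Prob}(\sigma_{j,k}\ne\sigma'_{j,k})\le\frac\tau2\sum_{k'}C_{kk'}|B_{k'}-B'_{k'}|.
\end{equation}
Now fix two choices of the worldlines at distance $R$ from $i$.
Run the two heat-bath chains for the interior worldlines with this coupling, and take a stationary law of the pair.
Its marginals are the two conditional measures.
The quantities $P_j=\max_k{\rm Prob}(\sigma_{j,k}\ne\sigma'_{j,k})$ satisfy, at every interior spin,
\begin{equation}
P_j\le s\,\tau\coth\tau\sum_{\mu\in\partial j}|J_\mu|\sum_{l\in\partial\mu\setminus j}P_l\le\alpha\max_{l:\,{\rm dist}(l,j)=1}P_l.
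\end{equation}
Iterating, we find that the two conditional expectations of $f_i$ obey
\begin{equation}
|\langle f_i\rangle-\langle f_i\rangle'|\le C\alpha^{R-1}, \label{decay}
\end{equation}
with $C$ independent of $N$, $\beta$, and $M$.
The same bound holds on computation trees.
The estimate after any number $R'\ge R$ of rounds is an average over boundary conditions at depth $R$.
Hence the estimates of the plain iteration converge geometrically on every graph.

\emph{Accuracy of the local estimates.}
For a fixed finite system, the distribution on one time slice tends to $|\psi_s|^2$ as $\tau\to0$ and $\beta\to\infty$.
By Eq.~(\ref{decay}), the ground-state expectations of $f_i$ in the full system and in the neighborhood of $i$ differ by at most $C\alpha^{R-1}$.

For fixed $R$, there are finitely many shapes of neighborhoods, and their parameters range over compact sets.
Their gaps are continuous and positive by the Perron--Frobenius theorem.
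The limit $\tau\to0$, $\beta\to\infty$ is therefore uniform over all neighborhoods and all $s\le s_0$.
Choosing first $R$ and then $\beta$ and $M$, we make $|e_{\rm BP}-e|$ and $|m_{\rm BP}-m|$ uniformly small, independently of $N$.

Equation (\ref{decay}) also bounds the covariance of $f_i$ and $f_j$ when their distance exceeds $R$.
Thus in $\psi_s$ we have
\begin{equation}
{\rm Var}\,u\le C\alpha^{R-1}+C(dp)^{R+1}/N. \label{var}
\end{equation}

\emph{Accuracy of the output.}
The eigenvalue equation reads $(\hat x-m(s))\psi_s=s(u-e(s))\psi_s$, so ${\rm Var}\,\hat x=s^2\,{\rm Var}\,u$.
Tool (c) then gives
\begin{equation}
E_0/N\le e(s)-\bar g(m(s))+\Lambda\sqrt{s_0^2\,{\rm Var}\,u+1/N}, \label{upper}
\end{equation}
whose last term is small by Eq.~(\ref{var}).

For the lower bound, write $m_0=m(s_0)$ and assume
\begin{equation}
\bar g(m_0)-\bar g(m)\ge(m_0-m)/s_0\qquad(0\le m\le m_0). \label{strong}
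\end{equation}
Let $e_*$ attain the minimum in Eq.~(\ref{calE}), and put $\rho_*=\rho(e_*)$.
Using the Perron vector of $\Omega(e_*)$ as a trial state for $\hat H_s$ gives
\begin{equation}
se_*-\rho_*\ge se(s)-m(s). \label{support}
\end{equation}
There are two cases.
\begin{itemize}
\item If $\rho_*\ge m_0$, continuity and $m(0)=1$ provide an $s$ with $m(s)=\rho_*$. For $s>0$, Eq.~(\ref{support}) gives $e_*\ge e(s)$. For $s=0$ we have $\rho_*=1$, so $\Omega(e_*)$ contains all configurations and again $e_*\ge e(s)$.
\item If $\rho_*<m_0$, Eq.~(\ref{support}) at $s_0$ and Eq.~(\ref{strong}) give $e_*-\bar g(\rho_*)\ge e(s_0)-\bar g(m_0)$.
\end{itemize}
In both cases ${\cal E}\ge\min_s[e(s)-\bar g(m(s))]$, and Theorem 1 supplies the lower bound matching Eq.~(\ref{upper}).

Finally, the derivative of $e_{\rm BP}(s)$ is an average of covariances on neighborhoods and is bounded independently of $N$.
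A grid in $s$ of fixed size therefore suffices.
We arrive at the following result.

\begin{theorem}
Let $s_0{\cal J}<\alpha<1$, and let $g$ have Lipschitz constant $\Lambda$ and satisfy Eq.~(\ref{strong}).
For every $\epsilon>0$ there are $R$, $\beta$, $M$, and $N_0$, depending only on $\epsilon,p,d,J,s_0,\alpha,\Lambda$, such that
\begin{equation}
|E_0/N-{\cal E}_{\rm BP}|\le\epsilon\qquad(N\ge N_0).
\end{equation}
The number of operations is linear in $N$.
Without Eq.~(\ref{strong}), the bound $E_0/N\le{\cal E}_{\rm BP}+\epsilon$ still holds.
\end{theorem}

For the XX driver, Eq.~(\ref{strong}) follows from $\Gamma-\gamma m_0\ge1/s_0$.
The theorem thus covers every target (\ref{target}) with $\Gamma-\gamma>{\cal J}$, however large $\gamma$ is.
Omitting the correction for loops adds an error proportional to the fraction of neighborhoods that contain one.
This fraction vanishes on locally tree-like graphs.

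\section{Validation of our results}
\subsection{$p$-body spin-glass model and restricted Boltzmann machine}
We verify Eq.~(\ref{cond}) for the XX driver in two situations.

First, let $\Gamma>\gamma$.
Then $r>1$, and Eq.~(\ref{cond}) holds for \emph{every} target with $\kappa=\min\{K,\,g(r)-g(1)\}$, because $\rho\le1$.

Consider the fully connected Gaussian $p$-body spin glass and the Gaussian restricted Boltzmann machine, the two examples of Ref.~\citen{Ohzeki2019}, with extensive normalization.
The change $D_i(\boldsymbol\sigma)$ of $f$ under a flip of spin $i$ is Gaussian with bounded mean and variance.
A union bound over the $N2^N$ pairs $(i,\boldsymbol\sigma)$ gives $L=O(\sqrt N)$ with probability at least $1-2^{-N}$.
For these samples, Theorem 1 holds for all Lipschitz drivers with error $O(N^{-1/6})$.
Theorem 2 holds for $\Gamma>\gamma$ with $\delta\le e^{-c\sqrt N}$ at large $N$.
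Neither replica symmetry nor the static approximation enters.

Second, let $\Gamma\le\gamma$, so that $r\le1$.
Take a target (\ref{target}) with $|\partial\mu|\le p$ and with $|h_i|+\sum_{\mu\in\partial i}|J_\mu|$ bounded uniformly in $i$ and $N$; the degree may be unbounded.
Suppose that there are constants $D_0>0$ and $\nu<r$ such that every configuration has at most $\nu N$ spins with $|D_i|<D_0$.
We show that Eq.~(\ref{cond}) then holds for large $N$, with $\kappa$ independent of $N$.

Assume that it fails for a small $\kappa$.
Then $\rho(b_0+\kappa)>r-\sqrt{2\kappa/\gamma}$.
Take the vector $\phi\ge0$ of tool (b) with $e=b_0+\kappa$ and $n=\lceil\sqrt N\rceil$, and let $m'$ be its magnetization.
The part of $\hat x$ made of flips with $|D_i|<D_0$ has row sums at most $\nu$.
Hence $N^{-1}\sum_i\langle D_i^2\hat\sigma_i^x\rangle\ge D_0^2(m'-\nu)$.
Tool (c) with $m=\min(m',r)$ multiplies this expectation by $m/m'$.
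For small $\kappa$, the resulting state satisfies
\begin{equation}
\langle u\rangle\le b_0+\kappa+o(1),\qquad
\frac\gamma2\langle(r-\hat x)^2\rangle\le\kappa+o(1),\qquad
\frac1N\sum_i\langle D_i^2\hat\sigma_i^x\rangle\ge c_0,
\end{equation}
where $c_0=D_0^2(r-\nu)/2$.

Apply the unitary $e^{\theta\hat S}$ with $\hat S=[N\hat x,f]$.
We have $[f,\hat S]=-\sum_iD_i^2\hat\sigma_i^x$.
The operator $\hat S$ is a sum of terms on at most $p$ spins with bounded total norm per spin, so $[\hat S,\hat x]$ and $[\hat S,[\hat S,u]]$ have bounded norms.
The rotation therefore lowers $\langle u\rangle$ by at least $c_0\theta-C\theta^2$, and it changes $\hat x$ by $O(\theta)$ in norm.
Using $\hat h=u+\gamma(r-\hat x)^2/2-g(r)$, we obtain
\begin{equation}
\varepsilon_0\le\varepsilon_0+3\kappa-c_0\theta+C'\theta^2+o(1).
\end{equation}
At $\theta=c_0/(2C')$, this is impossible for $\kappa<c_0^2/(12C')$ and large $N$.
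This proves the claim.

For example, take $J_\mu=\pm1$ and $h_i=0$ with a fixed odd number of factors at each spin.
Then $|D_i|\ge2$ always, so $\nu=0$.
Theorem 2 thus applies to 3-regular MaxCut and 3-regular 3-XORSAT for \emph{all} fixed $\Gamma,\gamma>0$, including the glassy regime and any first-order transition.

\subsection{$p$-body ferromagnet}
Let $f=-N\hat m_z^p$ with $\hat m_z=N^{-1}\sum_i\hat\sigma_i^z$.
For $0\le c\le1$, the total-spin bound $\hat x^2+\hat m_z^2\le1+2/N$ gives $\rho(-c^p)\le\sqrt{1-c^2}+o(1)$.
Product states with longitudinal magnetization slightly above $c$ attain this value asymptotically.
Theorem 1 becomes
\begin{equation}
\lim_{N\to\infty}E_0/N=\min_{0\le c\le1}\left[-c^p-\bar g\big(\sqrt{1-c^2}\big)\right].
\end{equation}
This is the known classical-spin energy underlying the phase diagram of Ref.~\citen{Seki2012}.
For $p\ge3$, the limiting curve $\rho(e)$ is not concave near $e=0$.
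Points on that part are not ground-state values for any fixed transverse field.
An equilibrium self-consistent field misses them, whereas Theorem 1 includes them.

The same model shows that Eq.~(\ref{cond}) cannot be dropped.
Take an even $p\ge4$, $\gamma\ge130$, and $\Gamma/\gamma=1-2/N$.
Let $\hat n=N(1-\hat x)/2$ count the spins opposite to the transverse field.
Then
\begin{equation}
\hat H+Ng(r)=\frac{2\gamma}{N}(\hat n-1)^2-N\hat m_z^p.
\end{equation}
Write $N\hat m_z=S_++S_-$, where $S_\pm$ changes $\hat n$ by $\pm1$.
On the sector $\hat n=n$, each of the four products $S_\pm S_\pm$ has norm at most $N(n+2)$.
It follows that $N\hat m_z^p\le N\hat m_z^4\le16(\hat n+2)^2/N$.

The parity $(-1)^{\hat n}$ is the global spin flip and commutes with $\hat H$.
For even $n$ we have $(n-1)^2\ge(n+2)^2/16$, so $\hat H+Ng(r)\ge1/N$ in the even sector.
A state with $n=1$ shows that $E_0+Ng(r)\le0$.
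Every nonnegative unit vector has at least half of its weight in the even sector, and hence has energy at least $E_0+1/(2N)$.
The conclusion of Theorem 2(iii) therefore fails here.

This example lies at $\Gamma\simeq\gamma$, the continuous transition of Ref.~\citen{Seki2012}, where the effective field vanishes.
Nodes of the ground state in this model were observed numerically in Ref.~\citen{Albash2019}.
Theorem 2 shows that, for a general target, such an essential sign structure requires the failure of Eq.~(\ref{cond}).

\section{Summary}
We have replaced the saddle-point treatment of collective nonstoquastic drivers by a transformation with finite-size error bounds.
The ground-state energy density for any such driver follows from one sign-free curve.
For antiferromagnetic drivers with a nonvanishing effective field, a nonnegative kernel gives the ground state and the low-lying levels with exponentially small error, and the gap up to a constant factor.
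On this basis we obtained a message-passing algorithm that avoids the static approximation and has guaranteed accuracy.

The results have limits.
They concern the low-lying spectrum, and we have no sign-free formula for the partition function at general temperature.
The guarantee for message passing requires bounded degree and a sufficiently strong effective field, and its cost grows exponentially with the Trotter number.
Theorem 2 also excludes points where the effective field vanishes.
Our last example shows that signs can matter at those points, which makes them the natural place to look for a benefit from collective nonstoquastic drivers.

\end{document}
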